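\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title[Colors needed to avoid boxes of unit volume]{The number of colors needed to avoid rectangular boxes of unit volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

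\begin{abstract}
Kova\v{c} proved that $\R^n$ has a finite coloring in which no rectangular box of unit volume, of any dimension, has monochromatic vertices, and he asked for good bounds on the least number of colors. The known lower bound is exponential in $n$, while his construction gives a doubly exponential upper bound. We show that the least number of colors lies between $2^{cn^3}$ and $2^{Cn^4}$. In particular, superexponential growth cannot be avoided. The lower bound requires no measurability, holds already for $\Q^n$, and has a density version. If we forbid only the boxes with at most $s$ edge directions different from the coordinate directions, for a fixed $s\geq3$, then our bounds match and the answer is $2^{\Theta(n^3)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A typical question of \emph{Euclidean Ramsey theory} \cite{Eetal} specifies a family of finite point configurations and asks whether some member of the family is monochromatic in every finite coloring of $\R^n$. When the answer is negative, one wants to know how many colors it takes to avoid the family. For pairs of points at distance $1$ this is the chromatic number of $\R^n$, which grows exponentially in $n$ by the results of Frankl and Wilson \cite{FW} and Larman and Rogers \cite{LR}. The present paper studies the corresponding number for rectangular boxes of volume $1$.

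We use the following terminology. A \emph{coloring} is an arbitrary partition into \emph{color-classes}. It is \emph{Jordan-measurable} if the boundaries of the classes are Lebesgue-null. An \emph{$m$-box} is a set of points
\begin{equation}\label{eq:box}
p+\sum_{i\in T}v_i,\qquad T\subseteq\{1,\ldots,m\},
\end{equation}
where the \emph{edges} $v_1,\ldots,v_m\in\R^n$ are nonzero and mutually orthogonal. Its \emph{volume} is $|v_1|\cdots|v_m|$. A vector is \emph{tilted} if it is not parallel to a coordinate axis. The \emph{upper Banach density} of a measurable set $A\subseteq\R^n$ is
\[ \bar\delta_n(A):=\limsup_{R\to\infty}\sup_{x\in\R^n}R^{-n}|A\cap(x+[0,R]^n)|. \]
In the introduction, $c$ and $C$ denote positive absolute constants.

\subsection{Rectangles and rectangular boxes}
Graham \cite{Gra} found monochromatic right-angled simplices of every given volume in every finite coloring of $\R^n$, $n\geq2$. Erd\H{o}s and Graham \cite{EG} asked if rectangles behave in the same way. Kova\v{c} \cite[Theorems 3 and 4]{Kov} showed that they do not. He avoided rectangles of area $1$ in the plane with $25$ colors, a number that Hu and Liu \cite{HL} have since reduced to $21$. More generally, he proved that the following quantity is finite for every $n$.
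\begin{quote}
\emph{Let $\chi(n)$ be the least number of colors in a coloring of $\R^n$ that has no monochromatic $m$-box of volume $1$ for any $1\leq m\leq n$.}
\end{quote}
His coloring is a common refinement of colorings indexed by a fine net in $\textup{SO}(n)$, and counting its colors gives $\chi(n)\leq\exp(\exp(Cn^3\log n))$ for $n\geq2$. The lower bound $\chi(n)\geq2^{cn}$ recorded in \cite{Kov} comes from the case $m=1$. We are not aware of any later improvement of either estimate for large $n$.

\begin{problem}[Kova\v{c} {\cite[\S1.2]{Kov}}]
Find reasonably close upper and lower bounds for $\chi(n)$.
\end{problem}

Our main result shows that neither of the known estimates is of the right type.

\begin{theorem}\label{thm:main}
For every positive integer $n$ we have
\[ 2^{cn^3}\leq\chi(n)\leq2^{Cn^4}. \]
The upper bound is achieved by a Jordan-measurable coloring, while the lower bound holds for arbitrary colorings.
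\end{theorem}

Both inequalities follow from more precise statements, which we formulate next.

\subsection{Colorings with few colors}
Our construction does not use orthogonality, and it becomes more economical when only a few edges are tilted.

\begin{theorem}\label{thm:upper}
Let $n$ and $s\leq m$ be positive integers. There is a Jordan-measurable coloring of $\R^n$ in at most $2^{Csmn}$ colors with the following property. If $v_1,\ldots,v_m\in\R^n$ satisfy $|v_1|\cdots|v_m|=1$ and at most $s$ of them are tilted, then the points \eqref{eq:box} are not monochromatic for any $p\in\R^n$.
\end{theorem}

Taking $s=m$ and a common refinement over $m=1,\ldots,n$ gives the upper bound in Theorem \ref{thm:main}. Theorem \ref{thm:upper} also shows that embedded hypercube graphs whose edge-lengths multiply to $1$ can be avoided in every ambient dimension. This was proved for the plane in \cite[Theorem 8]{Kov} and left open for higher dimensions in \cite[Table 1]{Kov}.

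\subsection{Coloring and density theorems}
Boxes of one fixed shape can be avoided with exponentially many colors, simply by avoiding one of their edge-lengths. A superexponential lower bound thus has to combine many shapes. The next theorem says, roughly, that forbidding $m$-boxes costs a factor $2^{cm(n-m)}$, and that the costs for different $m$ multiply.

\begin{theorem}\label{thm:lower}
Take integers $5\leq d\leq n-7$ and a set $\mathcal{M}\subseteq\{3,4,\ldots,n-d-4\}$, and denote
\[ \Sigma:=\frac d8\sum_{m\in\mathcal{M}}(m-C\log n)-n. \]
\begin{itemize}
\item[(a)] Every measurable set $A\subseteq\R^n$ with $\bar\delta_n(A)>2^{-\Sigma}$ contains an $m$-box of volume $1$ for some $m\in\mathcal{M}$.
\item[(b)] Every coloring of $\Q^n$ in fewer than $2^{\Sigma}$ colors has a monochromatic $m$-box of volume $1$ for some $m\in\mathcal{M}$.
\end{itemize}
In both cases one can find such a box with at most three tilted edges.
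\end{theorem}

Choosing $d=\lfloor n/3\rfloor$ and the largest possible $\mathcal{M}$ gives
\[ \log_2\chi(n)\geq\frac{n^3}{108}-O(n^2\log n). \]
Since also $\chi(n)\geq2$, this completes the deduction of Theorem \ref{thm:main}. The same choice, and the choice $\mathcal{M}=\{m\}$, $d=n-m-4$, show that Theorems \ref{thm:upper} and \ref{thm:lower} match when the number of tilted edges is bounded.

\begin{corollary}\label{cor:sharp}
Fix $s\geq3$ and consider boxes in $\R^n$ of volume $1$ with at most $s$ tilted edges. As $n\to\infty$, the least number of colors needed to avoid all of them is $2^{\Theta(n^3)}$. The least number needed to avoid those of a single dimension $m$ is $2^{\Theta(mn)}$, uniformly for $C\log n\leq m\leq n/2$.
\end{corollary}

For unrestricted boxes we fall short of the exact order: a factor of $n$ remains in the exponent, and we comment on it in Section \ref{sec:remarks}. Our results concern growing dimension and do not improve the planar bound of \cite{HL}.

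\subsection{Outline of the paper and origins of the ideas}
Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. As in \cite{Kov}, and ultimately in \cite{Eetal}, we color a point by the approximate residues of polynomials whose alternating sums over the vertices are known. We use powers of $O(sn)$ random linear forms, and no net of rotations is needed.

Most of the work goes into Theorem \ref{thm:lower}. Section \ref{sec:prelim} collects the tools. Informally, the proof goes as follows. In Section \ref{sec:thin} we spend the three tilted edges to produce almost periodic subsets $B$ of $\R^d$ for which $B-B+B-B$ misses a sphere. In Section \ref{sec:doubling} we show that each further edge can be traded for a doubling of the number of summands. An $m$-box thus leads to $2^{m-1}$ summands, which forces $B$ to be exponentially thin, in terms of $m$, in $d$ independent directions. This gives a density increment for every $m\in\mathcal{M}$.

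Spherical averages of spectral measures were used for distance problems by Furstenberg, Katznelson, and Weiss \cite{FKW}. Our handling of nonmeasurable colorings is in the spirit of the recent transference results for distance graphs \cite{OAI,Dav,KKV}, though we do not use those results. The link between lattice rectangles and Strichartz estimates is known; see, for instance, \cite{BKNO}. Lemma \ref{lm:thin} is a variant of Bogolyubov's argument \cite{Bog}, and Lemma \ref{lm:reg} is an energy increment over extensions, similar to Austin's construction of sated systems \cite{Aus}.

\section{Random linear forms: proof of Theorem \ref{thm:upper}}\label{sec:upper}
We first choose the linear forms, by a standard net argument.

\begin{lemma}\label{lm:forms}
Let $L=48sn$. There are nonzero vectors $g_1,\ldots,g_L\in\R^n$ such that for every unit vector $u$ there is a set $B(u)$ of at most $L/(2s)$ indices, empty if $u$ is not tilted, satisfying
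\[ \sum_{j\notin B(u)}\big|\log|u\cdot g_j|\big|\leq7L. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:forms}]
Put $\varepsilon=1/(50s^2)$ and $\eta=\varepsilon/(6s)$. Let $\mathcal{N}$ be a maximal $\eta$-separated subset of the unit sphere containing all unit vectors that are not tilted. Then $\card\mathcal{N}\leq(3/\eta)^n\leq(2s)^{10n}$. Let $g_j$ be independent standard Gaussian vectors.

Fix $u\in\mathcal{N}$. Each of the events $|u\cdot g_j|<2\varepsilon$ has probability at most $2\varepsilon$. By Chernoff's bound, the probability that at least $L/(4s)$ of them occur is at most
\[ (8e\varepsilon s)^{L/(4s)}\leq(2s)^{-12n}. \]
Also $\E\exp(\frac12|\log|u\cdot g_j||)\leq3$, so the probability that $\sum_j|\log|u\cdot g_j||>6L$ is at most $(3e^{-3})^L\leq e^{-L}$. Finally, the matrix with rows $g_j$ has operator norm at most $3\sqrt L$, except with probability at most $2e^{-L/2}$; see \cite[Corollary 5.35]{Ver}. By the union bound we can fix nonzero vectors $g_j$ for which none of these exceptional events occurs.

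Given a unit vector $u$ outside $\mathcal{N}$, take $u'\in\mathcal{N}$ with $|u-u'|\leq\eta$. Let $B(u)$ consist of the indices with $|u'\cdot g_j|<2\varepsilon$ or $|(u-u')\cdot g_j|>\varepsilon$. Their number is at most $L/(4s)+9L\eta^2/\varepsilon^2\leq L/(2s)$. For the other indices the ratio $|u\cdot g_j|/|u'\cdot g_j|$ lies in $[1/2,3/2]$, so the required sum is at most $6L+L\log2$. For $u\in\mathcal{N}$ we take $B(u)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $P_j(x)=(g_j\cdot x)^m/m!$ and $D=2^{21m}>e^{14m}$. Color $x$ by the tuple of residues
\[ \lfloor2^mDP_j(x)\rfloor\bmod2^{m+1}D^2,\qquad1\leq j\leq L. \]
There are at most $2^{44mL}$ colors, and the boundaries of the classes are covered by countably many hyperplanes.

Let $v_1,\ldots,v_m$ be as in the statement and put $u_i=v_i/|v_i|$. At least $L/2$ indices lie outside all the sets $B(u_i)$. One of them, say $j$, satisfies $\sum_i|\log|u_i\cdot g_j||\leq14m$. The polarization identity, also used in \cite[\S5]{Kov}, gives
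\[ I:=\sum_{T\subseteq\{1,\ldots,m\}}(-1)^{m-\card T}P_j\Big(p+\sum_{i\in T}v_i\Big)=\prod_{i=1}^mv_i\cdot g_j=\prod_{i=1}^mu_i\cdot g_j, \]
so $1/D<|I|<D$. If the points \eqref{eq:box} had the same color, then $I$ would be within $1/(2D)$ of $2D\Z$, which is impossible.
\end{proof}

\section{Notation and analytical preliminaries}\label{sec:prelim}
From now on $d\geq5$ is fixed. We write $e(t)=e^{2\pi it}$, $[N]=\{1,\ldots,N\}$, and $Q_K=\Z^d\cap[-K,K]^d$, while $\T$ is the unit circle in $\mathbb{C}$. Constants implicit in $\lesssim$ may depend on $d$ and on the parameters listed in the subscript. None of them enters the final bound.

Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^D$, where $D$ is $5$ or $d$. Both $\widehat\sigma(\lambda)$ and its gradient are $O((1+|\lambda|)^{-2})$. In particular,
\begin{equation}\label{eq:lip}
|\widehat\sigma(\rho\lambda)-\widehat\sigma(\rho'\lambda)|\lesssim|\log(\rho/\rho')|
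\end{equation}
uniformly in $\lambda\in\R^D$ and $\rho,\rho'>0$. We also need the scale-invariant Strichartz estimate on the torus, which rests on work of Bourgain and of Bourgain and Demeter. Its case $p=3>2(d+2)/d$, as stated in \cite[Theorem 1.1]{KV}, gives
\begin{equation}\label{eq:strichartz}
\int_{[0,1]^{d+1}}\Big|\sum_{x\in Q_K}g(x)e(\alpha\cdot x+\beta|x|^2)\Big|^3\,\textup{d}\alpha\,\textup{d}\beta\lesssim K^{2d-2}\qquad\text{if }|g|\leq1.
\end{equation}

Countable abelian groups carry the discrete topology, and their compact duals are written multiplicatively. The symbol $\mean_{x\in V}$ stands for the limit of averages along a F\o lner sequence in such a group $V$. A nontrivial character has mean zero. A random set or function is \emph{stationary} if its law is invariant under translations. Weak limits of random objects are taken in compact metrizable product spaces, along subsequences if necessary.

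A character of $\Q^D$ is called \emph{real} if it has the form $x\mapsto e(\lambda\cdot x)$ with $\lambda\in\R^D$. The real characters form a $\sigma$-compact subgroup of the dual group.

\begin{lemma}\label{lm:real}
Let $\xi$ be a character of $\Q^D$ and let $K\to\infty$.
\begin{itemize}
\item[(a)] If $\kappa\in C_c(\R^D)$, then $K!^{-D}\sum_{v\in\Z^D/K!}\kappa(v)\xi(v)$ tends to $\int\kappa(t)e(\lambda\cdot t)\,\textup{d}t$ when $\xi(x)=e(\lambda\cdot x)$, and to $0$ when $\xi$ is not real.
\item[(b)] If $D=5$, $\rho>0$, and $\rho^2\in\Q$, then the average of $\xi$ over $\{w\in\Z^5/K!:|w|=\rho\}$ tends to $\widehat\sigma(\rho\lambda)$ when $\xi(x)=e(\lambda\cdot x)$, and to $0$ when $\xi$ is not real.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:real}]
(a) For a real character these are Riemann sums. Any other character is discontinuous at $0$ in the Euclidean topology, so $|\xi(a)-1|$ is bounded below along a sequence of rational vectors $a\to0$. Shifting the summation variable by $a$ bounds the absolute value of our expression by $(\|\kappa-\kappa(\cdot+a)\|_1+o(1))/|\xi(a)-1|$.

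(b) Magyar, Stein, and Wainger \cite[\S3 and Proposition 4.1]{MSW} proved that, as the integer $R^2$ tends to infinity,
\[ R^{-3}\sum_{x\in\Z^5,\,|x|=R}e(\alpha\cdot x)=\sum_{q\geq1}\sum_{a\in\Z^5}\gamma(q,a,R)\,\psi(q\alpha-a)\,\widehat\sigma\big(R(\alpha-a/q)\big)+o(1) \]
uniformly in $\alpha$. Here $|\gamma(q,a,R)|\lesssim q^{-3/2}$, and $\psi$ is a fixed smooth function that is supported in $[-1/4,1/4]^5$ and equals $1$ near the origin. At $\alpha=0$ the left hand side is comparable to $1$. Take $R=\rho K!$. Comparing $\alpha=\lambda/K!$ with $\alpha=0$ settles the real case.

In general, write $\xi(x/K!)=e(\alpha_K\cdot x)$ for $x\in\Z^5$. If the averages do not tend to $0$, the formula provides a fixed $q$ such that $q\alpha_K$ is within $O(1/K!)$ of $\Z^5$ for infinitely many $K$. For these $K$ we have $\xi(qx)=e(\lambda_K\cdot x)$ on $\Z^5/K!$, with $\lambda_K$ bounded. A limit point $\lambda$ satisfies $\xi(qx)=e(\lambda\cdot x)$ on $\Q^5$, so $\xi$ is real.
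\end{proof}

We describe almost periodic sets in the following language. A \emph{model} consists of a probability space, a countable abelian group $\X$, a homomorphism $\lambda\colon\X\to\R^d$, and a Haar-distributed random element $\vartheta$ of $\widehat\X$. Define $\iota\colon\R^d\to\widehat\X$ by $\iota(t)(\omega)=e(\lambda(\omega)\cdot t)$. For an event $B$ put
\[ p_B(\vartheta)=\PP(B\mid\vartheta),\qquad\widehat B(\omega)=\E\,\one_B\overline{\vartheta(\omega)},\qquad\varphi_B(g)=\int_{\widehat\X}p_B(h)p_B(hg)\,\textup{d}h. \]
The function $\varphi_B$ is continuous and nonnegative, and the set
\[ D(B):=\{t\in\R^d:\varphi_B(\iota(t))>0\} \]
is open and symmetric. For an even integer $q\geq4$, the $(q/2)$-fold convolution power of $\varphi_B$ takes at $\iota(t)$ the value
\[ N_q(B;t):=\sum_{\omega\in\X}|\widehat B(\omega)|^qe(\lambda(\omega)\cdot t)\geq0. \]
Our counting form is its spherical average,
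\[ S_q(B;\rho):=\int N_q(B;\rho t)\,\textup{d}\sigma(t)=\sum_{\omega\in\X}|\widehat B(\omega)|^q\,\widehat\sigma(\rho\lambda(\omega))\geq0. \]

\begin{lemma}\label{lm:sums}
If $S_q(B;\rho)=0$, then no sum of $q/2$ elements of $D(B)$ has length $\rho$. The converse holds if $\lambda$ is injective.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:sums}]
By continuity, $S_q(B;\rho)=0$ means that $N_q(B;t)=0$ whenever $|t|=\rho$. Next, $N_q(B;t)>0$ precisely when $\iota(t)$ is a product of $q/2$ elements of the open set $\{\varphi_B>0\}$. This gives the first claim. If $\lambda$ is injective, then $\iota$ has dense image. All factors but one can then be moved into this image, and the last one follows automatically.
\end{proof}

\begin{lemma}\label{lm:thin}
Suppose that $\PP(B)\geq\delta>0$ and $S_q(B;1)=0$. Then there is an event $R$, determined by $\vartheta$, such that
\[ \PP(B\cap R)\geq\frac\delta2,\qquad\PP(R)\leq\Big(\frac{10\log(2/\delta)}q\Big)^{d/2}. \]
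\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:thin}]
Put $\beta=\PP(B)$ and $\eta=\log(2/\delta)/(q-2)$. Call $\omega$ \emph{heavy} if $|\widehat B(\omega)|\geq e^{-\eta}\beta$. By Bessel's inequality, the sum of $|\widehat B(\omega)|^q$ over the other $\omega$ is at most $\delta\beta^{q-1}/2\leq\beta^q/2$. If a unit vector $t$ were orthogonal to $\lambda(\omega)$ for all heavy $\omega$, we would get $N_q(B;t)\geq\beta^q/2>0$. Hence there are heavy $\omega_1,\ldots,\omega_d$ for which the vectors $\lambda(\omega_i)$ are linearly independent.

The $\omega_i$ satisfy no nontrivial integer relation, so the variables $\vartheta(\omega_i)$ are independent and uniform on $\T$. After multiplication by suitable unimodular constants, their arguments $\phi_i\in(-\pi,\pi]$ satisfy $\E(\cos\phi_i\mid B)\geq1-\eta$. Let $R$ be the event $\sum_i(1-\cos\phi_i)\leq2d\eta$. Markov's inequality gives $\PP(R\mid B)\geq1/2$. On $R$ we have $\sum_i(\phi_i/\pi)^2\leq d\eta$, and a ball of radius $\sqrt{d\eta}$ has volume at most $(2\pi e\eta)^{d/2}$. Thus $\PP(R)\leq(\pi e\eta/2)^{d/2}$, which suffices since $q-2\geq q/2$.
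\end{proof}

Finally, we formulate the statement that will be iterated. For $0\leq l\leq k$, an \emph{$l$-cell} in $\Z^k$ is a set
\[ \Pi=\{y_1,y_1'\}\times\cdots\times\{y_l,y_l'\}\times\{y_{l+1}\}\times\cdots\times\{y_k\} \]
with $y_i\neq y_i'$. We put $\vol\Pi=\prod_{i\leq l}|y_i-y_i'|$, so that a $0$-cell has volume $1$. Given events $A_y$, we write $A_\Pi=\bigcap_{y\in\Pi}A_y$. For $\LL\subseteq\{0,\ldots,k-1\}$, let $\mathbf{H}(k,q,\delta,\LL)$ denote the following assertion.
\begin{quote}
\emph{There is $\eta>0$ such that for every positive integer $N$ and every $\varepsilon>0$ there is a model with events $(A_y)_{y\in[N]^k}$ for which $\PP(A_y)\geq\delta$ holds for at least $\eta N^k$ points $y$, and
\[ S_q(A_\Pi;1/\vol\Pi)\leq\varepsilon \]
holds for every $l$-cell $\Pi\subseteq[N]^k$ with $l\in\LL$.}
\end{quote}
The set $[N]^0$ is a single point. Clearly, $\mathbf{H}(k,q,\delta,\LL)$ implies $\delta\leq1$.

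\section{Thin rectangles: first part of the proof of Theorem \ref{thm:lower}}\label{sec:thin}
Let $n=d+k+6$ and $\LL\subseteq\{0,\ldots,k-1\}$. Throughout this section $A$ is a stationary random subset of $\Q^n$ with $\PP(0\in A)\geq\delta>0$. We assume that, almost surely, $A$ contains no $(l+3)$-box of volume $1$ with at most three tilted edges for any $l\in\LL$. Our goal is Lemma \ref{lm:start}, which starts the iteration.

We first pass to a pair of distant parallel slices. Orthogonal complements $v^\perp$ are taken in $\Q^d$.

\begin{lemma}\label{lm:slices}
There are jointly stationary random sets $A^0,A^1\subseteq\Q^d\times\Z^k$ with the following properties. The law of each of them separately is invariant under the dilations $(x,y)\mapsto(ax,y)$, $a\in\Q_{>0}$. For every $y\in\Z^k$,
\begin{equation}\label{eq:slicedens}
\mean_{x\in\Q^d}\PP\big((0,y)\in A^0,\ (x,y)\in A^1\big)\geq\delta^4/8.
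\end{equation}
For every nonzero $v\in\Q^d$, every $\tau\in v^\perp$, and every $l$-cell $\Pi$ with $l\in\LL$,
\begin{equation}\label{eq:sliceavoid}
\PP\big(\{0,v\}\times\Pi\subseteq A^0,\ \{\tau,\tau+v\}\times\Pi\subseteq A^1\big)\lesssim\big|\log(|v|\vol\Pi)\big|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:slices}]
For a finite set $F\subseteq\Q^{n-5}$, the function $w\mapsto\PP(F\times\{0,w\}\subseteq A)$ is positive definite on $\Q^5$. Restrict its spectral measure to the real characters, obtaining a measure $\mu_F$ on $\R^5$ of mass at most $1$, and put
\[ \Phi_F(\rho)=\int\widehat\sigma(\rho\lambda)\,\textup{d}\mu_F(\lambda). \]
If $\rho^2\in\Q$, then $\Phi_F(\rho)$ is the limit of the averages of $\PP(F\times\{0,w\}\subseteq A)$ over the discrete spheres from Lemma \ref{lm:real}(b). Suppose that $F$ is an $(l+2)$-box of volume $V$ with at most two tilted edges, where $l\in\LL$. Then $V^2\in\Q$ and $\Phi_F(1/V)=0$, so \eqref{eq:lip} gives
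\begin{equation}\label{eq:robust}
|\Phi_F(\rho)|\lesssim|\log(\rho V)|\qquad\text{for all }\rho>0.
\end{equation}
As $\rho\to\infty$, the number $\Phi_{\{0\}}(\rho)$ tends to $\mu_{\{0\}}(\{0\})$, which is at least $\delta^2$ by the mean ergodic theorem. Fix an integer $\rho\geq1$ with $\Phi_{\{0\}}(\rho)\geq\delta^2/2$. Let $A'$ be a weak limit of the random sets $\{x:(x,0),(x,w)\in A\}$, where $w$ is independent of $A$ and uniform on the discrete spheres of radius $\rho$. Then $A'\subseteq\Q^{n-5}$ is stationary and $\PP(F\subseteq A')=\Phi_F(\rho)$ for every finite $F$.

Now write $\Q^{n-5}=\Q^d\times\Q\times\Q^k$. For $i\in\Z$ and $T\in\Q_{>0}$ let
\[ B^{i,T}=\big\{(x,y)\in\Q^d\times\Z^k:\big(x/(\rho T),\,iT,\,y\big)\in A'\big\}. \]
Choose $T$, independently of $A'$, uniformly from the sets of a F\o lner sequence in the multiplicative group $\Q_{>0}$ whose minima tend to infinity. Let $(B^i)_{i\in\Z}$ be a weak limit. This family is jointly stationary. Each $B^i$ has a dilation-invariant law, because $B^{i,T}$ has the same law as $B^{0,T}$.

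For $i<j$, the event that $\{0,v\}\times\Pi\subseteq B^{i,T}$ and $\{\tau,\tau+v\}\times\Pi\subseteq B^{j,T}$ says that $A'$ contains a certain $(l+2)$-box with at most two tilted edges. Its volume $V$ satisfies $\rho V\to(j-i)|v|\vol\Pi$ as $T\to\infty$. By \eqref{eq:robust}, the sets $B^i$ and $B^j$ satisfy \eqref{eq:sliceavoid} after a dilation by $j-i$.

It remains to select $i$ and $j$. Let $X_i$ be the conditional probability of $(0,0)\in B^i$, given the $\sigma$-algebra of events invariant under $\Q^d$. Since $0\leq X_i\leq1$ and $\E X_i\geq\delta^2/2$, expanding the square of a long average of the $X_i$ gives $i<j$ with $\E X_iX_j\geq\delta^4/8$. By the mean ergodic theorem and stationarity in $y$, this is \eqref{eq:slicedens}.
\end{proof}

A \emph{phase} is a function on $\Q^d$ of the form
\[ \theta(x)=c\,\xi(x)\,\zeta(|x|^2),\qquad c\in\T,\quad\xi\in\widehat{\Q^d},\quad\zeta\in\widehat\Q. \]
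The parameters are uniquely determined by $\theta$. Phases form a compact metrizable group $\mathcal{P}$ under pointwise multiplication and convergence. This group is preserved by the substitutions $x\mapsto ax+b$ with $a\in\Q_{>0}$ and $b\in\Q^d$. A tuple of random functions on $\Q^d$ is called \emph{invariant} if these substitutions preserve its joint law. For a nonzero subspace $V\subseteq\Q^d$ we have
\begin{equation}\label{eq:weyl}
\mean_{\tau\in V}\theta(x+\tau)=0\qquad\text{unless $\zeta=1$ and $\xi|_V=1$}.
\end{equation}
Indeed, if $\zeta\neq1$ and $h\in V\setminus\{0\}$, then $\tau\mapsto\zeta(2h\cdot\tau)$ is a nontrivial character of $V$, so van der Corput's lemma applies.

Let $\A$ be a finite set and let $\Delta\subseteq\R^{\A}$ be the simplex of probability vectors.

\begin{lemma}\label{lm:reg}
Let $f\colon\Q^d\to\Delta$ be an invariant random function and let $\varepsilon>0$. One can couple $f$ with random phases $\theta_1,\ldots,\theta_M$, so that $(f,\theta_1,\ldots,\theta_M)$ is invariant, and find a trigonometric polynomial $\Psi\colon\T^M\to\Delta$, such that every component of $g=f-\Psi(\theta_1,\ldots,\theta_M)$ satisfies
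\[ \limsup_{K\to\infty}\E\sup_{\theta\in\mathcal{P}}\Big|\frac1{\card Q_K}\sum_{x\in Q_K}g_a(x)\theta(x)\Big|\leq\varepsilon. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:reg}]
Consider the infimum of $\E|g(0)|^2$ over all $M$, all invariant couplings, and all continuous maps $\Psi\colon\T^M\to\Delta$. Choose data that come within $\varepsilon^2/2$ of it. Using Fej\'er means, we can take $\Psi$ to be a trigonometric polynomial.

Suppose that the conclusion fails for some $a$. For infinitely many $K$ we can measurably select a random phase $\theta$ such that the average of $g_a\operatorname{Re}\theta$ over $Q_K$ has expectation greater than $\varepsilon$. Take factorials $t_K\to\infty$ with $t_K=o(K)$ and an independent uniform point $b\in Q_K$. Consider the tuple
\[ x\mapsto(f,\theta_1,\ldots,\theta_M,\theta)(t_Kx+b). \]
Its first $M+1$ entries have their original joint law, and any weak limit is stationary. Average such a limit over a F\o lner sequence of dilations and take a weak limit again. We obtain an invariant coupling with one more phase $\theta$, for which $\E\,g_a(0)\operatorname{Re}\theta(0)\geq\varepsilon$.

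Add $\varepsilon\operatorname{Re}\theta$ to the $a$-th component of $\Psi$ and apply the nearest-point projection onto $\Delta$. The projection does not increase the distance to $f$, so $\E|g(0)|^2$ drops by at least $2\varepsilon^2-\varepsilon^2$. This is a contradiction.
\end{proof}

For $v\neq0$, let $P_v$ be the conditional expectation on the events invariant under translations by $v^\perp$. By the mean ergodic theorem it is the $\textup{L}^2$ limit of averages over these translations.

\begin{lemma}\label{lm:control}
Let $(g,h)$ be an invariant pair of random functions with values in $[-1,1]$. Then $\Gamma(v):=\|P_v(g(0)h(v))\|_2$ satisfies $\Gamma(av)=\Gamma(v)$ for $a\in\Q_{>0}$, and
\[ \sum_{v\in Q_K\setminus\{0\}}\Gamma(v)^2\lesssim\E\sup_{\theta\in\mathcal{P}}\Big|\sum_{x\in Q_K}g(x)\theta(x)\Big|. \]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:control}]
The first claim follows from invariance. For $v\in Q_K\setminus\{0\}$ and $j\in\Z$ put
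\[ X(v,j)=\{x\in Q_K:|x+v|^2-|x|^2=j\},\qquad U(v,j)=\sum_{x\in X(v,j)}g(x)h(x+v). \]
The points of $X(v,j)$ differ by elements of $v^\perp$, so all terms of $U(v,j)$ have the same image under $P_v$. Hence $\|U(v,j)\|_2\geq\Gamma(v)\card X(v,j)$. For a fixed $v$, the nonempty sets $X(v,j)$ split $Q_K$ into $O(K^2)$ parts, and therefore
\[ K^{2d-2}\,\Gamma(v)^2\lesssim\E\sum_j|U(v,j)|^2. \]
Let $\widetilde g$ and $\widetilde h$ be the exponential sums from \eqref{eq:strichartz}, formed over $Q_K$ and $Q_{2K}$ respectively. The numbers $U(v,j)$ are Fourier coefficients of $\overline{\widetilde g}\,\widetilde h$. By Bessel's and H\"older's inequalities and \eqref{eq:strichartz},
\[ \sum_{v,j}|U(v,j)|^2\leq\|\widetilde g\|_\infty\|\widetilde g\|_3\|\widetilde h\|_3^2\lesssim K^{2d-2}\|\widetilde g\|_\infty. \]
Combining the last two displays proves the lemma.
\end{proof}

\begin{lemma}\label{lm:start}
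The assertion $\mathbf{H}(k,4,\delta^4/32,\LL)$ holds.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:start}]
Fix $N$ and $\varepsilon$, and let $\A$ be the power set of $[N]^k$. For $i=0,1$, let $f^i(x)$ be the vertex of $\Delta$ indexed by $\{y\in[N]^k:(x,y)\in A^i\}$. For any vector $f$ indexed by $\A$ we write $f_\Pi=\sum_{a\supseteq\Pi}f_a$. Thus $f^i_\Pi(x)$ is the indicator of the event $\{x\}\times\Pi\subseteq A^i$.

Apply Lemma \ref{lm:reg} to each $f^i$ with the parameter $\varepsilon'/\card\A$, where $\varepsilon'$ will be chosen last. We obtain
\[ f^i=F^i+g^i,\qquad F^i=\Psi^i\big((\theta^i_j)_j\big). \]
Sample the two tuples of phases conditionally independently, each from its conditional law given $f^i$. The whole collection is then stationary. Let $W_i$ be the random group generated by the phases $w^i_j=\theta^i_j/\theta^i_j(0)$. Expanding $\Psi^i$ and collecting equal terms gives a finite sum
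\[ F^i(x)=\sum_{w\in W_i}c^i(w)w(x),\qquad c^i(w)\in\mathbb{C}^{\A}. \]

\emph{Step 1: a common group for the two slices.}
Almost surely $W_i$ contains no nontrivial real character. Indeed, any fixed product of powers of the $w^i_j$ has a dilation-invariant law, and there is no nonzero finite dilation-invariant measure on $\R^d\setminus\{0\}$. Define
\[ \Lambda=\{\omega=(\omega_0,\omega_1)\in W_0\times W_1:\omega_0/\omega_1\text{ is a real character}\}, \]
and define $\lambda\colon\Lambda\to\R^d$ by $\omega_0(x)/\omega_1(x)=e(\lambda(\omega)\cdot x)$. By the previous observation both projections $\Lambda\to W_i$ are injective.

For $\gamma\in\widehat{W_i}$ we have
\[ \sum_wc^i(w)\gamma(w)=\Psi^i\big((\theta^i_j(0)\gamma(w^i_j))_j\big)\in\Delta. \]
Averaging over all extensions $\gamma$ of a given $h\in\widehat\Lambda$ shows that
\[ p^i(h):=\sum_{\omega\in\Lambda}c^i(\omega_i)h(\omega)\in\Delta. \]
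Let $\varphi^i_\Pi$ be the autocorrelation of $p^i_\Pi$ on $\widehat\Lambda$, and put
\[ \mathcal{N}_\Pi(t):=(\varphi^0_\Pi\ast\varphi^1_\Pi)(\iota(t))=\sum_{\omega\in\Lambda}|c^0_\Pi(\omega_0)|^2|c^1_\Pi(\omega_1)|^2e(\lambda(\omega)\cdot t)\geq0. \]
Let $\mathcal{S}_\Pi$ be the average of $\mathcal{N}_\Pi$ over the sphere of radius $1/\vol\Pi$.

\emph{Step 2: $\mathcal{S}_\Pi$ is small.}
Let $\Pi$ be an $l$-cell with $l\in\LL$. Given $\beta\in(0,1)$, take a continuous radial probability density $\kappa$ supported where $|\log(|t|\vol\Pi)|\leq\beta$. We sum the quantity
\begin{equation}\label{eq:count}
\E\big[P_v\big(f^0_\Pi(0)f^0_\Pi(v)\big)\,P_v\big(f^1_\Pi(0)f^1_\Pi(v)\big)\big]
\end{equation}
over $v\in\Z^d/K!$ with the weights $K!^{-d}\kappa(v)$, and let $K\to\infty$. This quantity is the mean over $\tau\in v^\perp$ of the probability in \eqref{eq:sliceavoid}, so the weighted sum is $O(\beta)$.

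Suppressing the indices, we have
\[ f(0)f(v)-F(0)F(v)=g(0)f(v)+F(0)g(v), \]
and the last term is a translate of $g(0)F(-v)$. Replace $v$ by $K!\,v\in Q_{3K!}$ using the first claim of Lemma \ref{lm:control}, separately for each slice. Its second claim and the Cauchy--Schwarz inequality then show that substituting $F^i$ for $f^i$ in \eqref{eq:count} changes the weighted sum by $O_\kappa(\sqrt{\varepsilon'})+o(1)$.

Now we evaluate \eqref{eq:count} for $F^0$ and $F^1$. A nontrivial character of $\Q^d$ is trivial on at most one hyperplane. Write $w(x)=\xi_w(x)\zeta_w(|x|^2)$. Since $F^i_\Pi$ is real-valued, \eqref{eq:weyl} gives
\[ \mean_{\tau\in v^\perp}F^i_\Pi(x+\tau)F^i_\Pi(x+\tau+v)=\sum_{w\in W_i}|c^i_\Pi(w)|^2\,w(v)\,\zeta_w(2x\cdot v) \]
for all $v$ outside a random finite union of lines. These lines have negligible total weight as $K\to\infty$. Multiply the formula for $i=0$ by the conjugate of the formula for $i=1$ and take the mean in $x$, which does not affect the expectation, by stationarity. What remains is
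\[ \sum_{\substack{w\in W_0,\ w'\in W_1\\\zeta_w=\zeta_{w'}}}|c^0_\Pi(w)|^2|c^1_\Pi(w')|^2\,(\xi_w/\xi_{w'})(v). \]
By Lemma \ref{lm:real}(a) and dominated convergence, the weighted sum tends to $\E\int\kappa\,\mathcal{N}_\Pi$. The coefficients of $\mathcal{N}_\Pi$ sum to at most $1$, so \eqref{eq:lip} now gives
\begin{equation}\label{eq:small}
\E\,\mathcal{S}_\Pi\leq O(\beta)+O_\kappa(\sqrt{\varepsilon'}).
\end{equation}

\emph{Step 3: choosing a model.}
Let $\mathcal{I}$ be the $\sigma$-algebra of $\Q^d$-invariant events and abbreviate the index $\{y\}$ to $y$. By \eqref{eq:weyl} we have $\E(F^i_y(0)\mid\mathcal{I})=c^i_y(1)$. Lemma \ref{lm:reg} with $\theta=1$ gives $\|\E(g^i_y(0)\mid\mathcal{I})\|_1\leq\varepsilon'$, because conditional expectation contracts $\textup{L}^1$. Hence \eqref{eq:slicedens} implies
\[ \E\,c^0_y(1)c^1_y(1)\geq\delta^4/8-2\varepsilon'. \]
For small $\varepsilon'$, the average of $c^0_y(1)c^1_y(1)$ over $y\in[N]^k$ is therefore at least $\delta^4/16$ with probability at least $\delta^4/32$. Choose first $\beta$ and then $\varepsilon'$ sufficiently small. By \eqref{eq:small} and Markov's inequality we can fix an outcome for which this bound on the average holds and $\mathcal{S}_\Pi\leq\varepsilon$ for all the finitely many relevant cells.

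Take $h_0\in\widehat\Lambda$ and a Haar-distributed $\vartheta\in\widehat\Lambda$. Given $\vartheta$, sample two independent elements of $\A$ with laws $p^0(\vartheta)$ and $p^1(\vartheta h_0)$, and let $A_y$ be the event that both contain $y$. Then $p_{A_\Pi}(h)=p^0_\Pi(h)p^1_\Pi(hh_0)$, so $\varphi_{A_\Pi}\leq\min(\varphi^0_\Pi,\varphi^1_\Pi)$ and
\[ S_4(A_\Pi;1/\vol\Pi)\leq\mathcal{S}_\Pi\leq\varepsilon. \]
The integral of $\PP(A_y)$ over $h_0$ equals $c^0_y(1)c^1_y(1)$. For a suitable $h_0$ the average of $\PP(A_y)$ over $y$ is thus at least $\delta^4/16$. Then $\PP(A_y)\geq\delta^4/32$ for at least $(\delta^4/32)N^k$ points $y$.
\end{proof}

\section{Doubling: second part of the proof of Theorem \ref{thm:lower}}\label{sec:doubling}
The next lemma removes one coordinate and doubles the exponent. If $0$-cells are constrained and $q$ is large, it also increases the density.

\begin{lemma}\label{lm:step}
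Let $k\geq1$, let $q\geq4$ be even, let $\delta>0$, and suppose that $\mathbf{H}(k,q,\delta,\LL)$ holds. Put $\LL'=\{l-1:l\in\LL,\ l\geq1\}$ and
\[ \gamma=\begin{cases}\min\big\{1,\big(10\log(2/\delta)/q\big)^{d/2}\big\}&\text{if }0\in\LL,\\1&\text{otherwise.}\end{cases} \]
Then $\mathbf{H}(k-1,2q,\delta/(4\gamma),\LL')$ holds.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:step}]
Let $\eta$ be the constant from the hypothesis. Fix $N$, put $Y=[N]^{k-1}$, and let $\A$ be the power set of $Y$. We construct a model with events indexed by $Y$ in which all the required counting forms vanish.

\emph{Step 1: rows with generic gaps.}
Take an integer $\nu\geq2$, then a sufficiently large $J$, and then a sufficiently large multiple $N'$ of $N$. The hypothesis provides a model with events indexed by $[N']^k$ and with $\varepsilon=1/\nu$. We may assume that its group is infinite, by adjoining an independent circle factor. By averaging and pigeonholing there are a translate of $Y$, which we identify with $Y$, and sets $E\subseteq Y$ and $Z\subseteq[N']$ such that
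\[ \card E\geq\tfrac\eta2\card Y,\qquad\card Z\geq\tfrac{\eta}{2\card\A}N',\qquad\PP(A_{(z,y)})\geq\delta\ \text{ on }Z\times E. \]

For a \emph{row} $z\in Z$, let $c_z\in\A$ be the random set of those $y\in Y$ for which $A_{(z,y)}$ occurs. Given rows $z\leq z'$, assign to an element $\omega$ of the group the weight
\[ \sum_{a,a'\in\A}\big|\E\,\one_{\{c_z=a,\ c_{z'}=a'\}}\overline{\vartheta(\omega)}\big|^2. \]
The weights sum to at most $1$. List distinct elements $\omega_1(z,z'),\omega_2(z,z'),\ldots$ in order of nonincreasing weight, including all those of positive weight. The $u$-th element has weight at most $1/u$.

We claim that there are rows $z_0<\cdots<z_J$ whose gaps $b_i=z_{i+1}-z_i$ satisfy $b_i\geq\nu$, $b_{i+1}\leq b_i/\nu^2$, and
\begin{equation}\label{eq:generic}
|\lambda(\omega)|\notin[b_i/\nu,\,\nu b_i]
\end{equation}
whenever $\omega$ is a sum of at most $\nu$ terms $\pm\omega_u(z_h,z_{h'})$ with $u\leq\nu$ and $h\leq h'\leq i$.

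The number of such sums is bounded by some $K=K(\nu,J)$. By the usual proof of the cube lemma, $Z$ contains a translate $z_0+\{\sum_{j\in T}L_j\}_T$ of the set of all subset sums of $J(K+1)$ integers with $L_1\geq\nu$ and $L_{j+1}>\nu^2L_j$. To recall it, let $Z$ have density $\beta$, let $L$ be given, and let $N'$ be large. Among $\lceil4/\beta\rceil$ translates of $Z$ by consecutive multiples of $L$, two intersect in $\gtrsim\beta^2N'$ points. So $Z\cap(Z-L')$ has density $\gtrsim\beta^2$ for some $L\leq L'\leq\lceil4/\beta\rceil L$, and one iterates.

Split the $L_j$, in decreasing order, into $J$ consecutive blocks of size $K+1$. Choose $b_0,b_1,\ldots$ one at a time from successive blocks. Condition \eqref{eq:generic} for $b_i$ involves only rows that are already determined, and each $\omega$ excludes at most one candidate. This proves the claim. Note that $z_j-z_i=(1+O(\nu^{-2}))b_i$ for $i<j$.

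\emph{Step 2: a homogeneous limit.}
Write $c_i$ and $\omega_u(i,j)$ instead of $c_{z_i}$ and $\omega_u(z_i,z_j)$. Regard each mixed moment of the variables $\one_{\{c_i=a\}}$ and $\vartheta(\pm\omega_u(i,j))$ as a function of the increasing tuple of row indices occurring in it. Add to this countable family the functions
\[ (i,j)\mapsto\lambda(\omega_u(i,j))/b_i,\qquad i<j, \]
with values in the compact metrizable space $\R^d\cup\{\infty\}$, and enumerate the family once and for all. If $J$ is large, Ramsey's theorem gives $\nu+1$ rows among $z_0,\ldots,z_{J-1}$ on which each of the first $\nu$ functions varies by at most $1/\nu$. Renumber these rows as $0,\ldots,\nu$, each retaining its number $b_i$.

Let $\nu\to\infty$ along a subsequence on which $E$ is constant and all these functions converge. Let $\X$ be the countable group generated by the sequences $\omega_u(i,j)$, indexed by $\nu$, where sequences that eventually agree are identified. An integer relation among the generators either eventually holds or eventually fails, since the corresponding moment is $1$ or $0$. Passing to a further subsequence, we may assume that
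\[ \lambda_0(\omega)=\lim_\nu\lambda(\omega),\qquad\lambda_1(\omega)=\lim_\nu\lambda(\omega)/b_1 \]
exist in $\R^d\cup\{\infty\}$ for every $\omega\in\X$. Each of these maps is finite on a subgroup and additive there.

From now on $(c_i)_{i\geq0}$ and $\vartheta$ denote the weak limits, so that $\vartheta$ is Haar-distributed in $\widehat\X$. Let $\X_1$ be generated by the $\omega_u(h,h')$ with $h\leq h'\leq1$. We have the following properties.
\begin{itemize}
\item[(i)] The joint law of the $c_i$ and $\vartheta(\omega_u(i,j))$, and hence also the set of integer relations among the $\omega_u(i,j)$, is invariant under increasing substitutions of row indices.
\item[(ii)] The limit $\ell_u=\lim_\nu\lambda(\omega_u(i,j))/b_i$ does not depend on $i<j$.
\item[(iii)] $\lambda_1(\omega)\in\{0,\infty\}$ for $\omega\in\X_1$.
\item[(iv)] If $\vartheta(\omega)$ \emph{correlates} with a function of $(c_i,c_j)$, $i\leq j$, meaning that their inner product is nonzero, then $\omega=\omega_u(i,j)$ for some $u$.
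\end{itemize}
Property (iii) comes from \eqref{eq:generic}. In (iv), the weight of $\omega$ stays bounded below as $\nu\to\infty$, so its position in the list is bounded. One of the relations $\omega=\omega_u(i,j)$ then holds infinitely often, and hence eventually.

Let $\mathcal{U}$ be the set of those $u$ for which $\ell_u\neq\infty$ and $\vartheta(\omega_u(1,2))$ correlates with a function of $(c_1,c_2)$. Let $\Lambda_1$ be generated by the $\omega_u(1,2)$ with $u\in\mathcal{U}$. If $\Pi\subseteq Y$ is an $l$-cell with $l\in\LL'$, then
\begin{equation}\label{eq:pair}
S_q\big(\{\Pi\subseteq c_1\cap c_2\};1/\vol\Pi\big)=0\quad\text{in the model }(\Lambda_1,\lambda_1,\vartheta|_{\Lambda_1}).
\end{equation}
To see this, expand the counting form of the cell $\{z_1,z_2\}\times\Pi$ as a series in $u$. Its sum lies in $[0,1/\nu]$ and its $u$-th term is $O_{\A}(u^{-2})$, because $q\geq4$. We can thus pass to the limit termwise. The terms with $u\notin\mathcal{U}$ disappear, and by (iv) no other elements of $\Lambda_1$ contribute. Similarly, let $\Lambda_0$ be generated by those $\omega_u(2,2)$ at which $\lambda_0$ is finite. If $0\in\LL$ and $y\in Y$, then
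\begin{equation}\label{eq:single}
S_q\big(\{y\in c_2\};1\big)=0\quad\text{in the model }(\Lambda_0,\lambda_0,\vartheta|_{\Lambda_0}).
\end{equation}

\emph{Step 3: splitting the characters between the two rows.}
Let $W$ be the group of sequences $w=(w(i))_{i\geq1}$ in $\X$ generated by all $(\omega_u(0,i))_{i\geq1}$ and $(\omega_u(i,i))_{i\geq1}$. Observe that $w(1)\in\X_1$ for every $w\in W$.

Fix $u\in\mathcal{U}$. For suitable $a,a'\in\A$ the number
\[ \kappa=\E\,\one_{\{c_i=a,\ c_j=a'\}}\overline{\vartheta(\omega_u(i,j))} \]
is nonzero, and it does not depend on $i<j$. By the Cauchy--Schwarz inequality,
\[ |\kappa|^2\leq\E\Big|\frac1j\sum_{i=0}^{j-1}\one_{\{c_i=a\}}\overline{\vartheta(\omega_u(i,j))}\Big|^2. \]
For $j>|\kappa|^{-2}$ some off-diagonal term on the right is nonzero. By (iv) there are $h<i<j$ and $u'$ with
\[ \omega_u(i,j)-\omega_u(h,j)=\omega_{u'}(h,i). \]
By (i) this holds for all $h<i<j$. Taking $h=0$, we obtain $\alpha_u,\beta_u\in W$ such that
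\begin{equation}\label{eq:split}
\omega_u(i,j)=\alpha_u(i)+\beta_u(j)\qquad\text{for }1\leq i<j.
\end{equation}

By (iii) and the divisibility of $\R^d$, there is a homomorphism $\pi\colon\X\to\R^d$ that vanishes on $\X_1$ and agrees with $\lambda_1$ wherever $\lambda_1$ is finite. Define
\[ \lambda'\colon W\to\R^d,\qquad\lambda'(w)=\pi(w(2)),\qquad H=\ker\lambda'. \]
From \eqref{eq:split} with $i=1$ and (ii) we get $\pi(\beta_u(j))=\ell_u$ for $j\geq2$. Moreover, $\pi(\omega_u(2,3))=0$, because $\lambda(\omega_u(2,3))=O(b_2)=o(b_1)$. Consequently,
\begin{equation}\label{eq:opposite}
\lambda'(\alpha_u)=-\ell_u,\qquad\lambda'(\beta_u)=\ell_u\qquad\text{for }u\in\mathcal{U}.
\end{equation}
Since $b_1\to\infty$, the map $\pi$ vanishes on $\Lambda_0$, and therefore
\begin{equation}\label{eq:frozen}
\Lambda_0\subseteq\{w(2):w\in H\}.
\end{equation}

\emph{Step 4: the new models.}
Define $\theta_i\in\widehat W$ by $\theta_i(w)=\vartheta(w(i))$. By (i), all subsequences of $(c_i,\theta_i)_{i\geq1}$ have the same law. The theorem of de Finetti and Ryll-Nardzewski \cite[Theorem 1.1]{Kal} says that such a sequence is conditionally independent and identically distributed, with common law $\mu$, given a random probability measure $\mu$. Choose a Borel map $p$, taking values in the probability vectors on $\A$, such that
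\[ \PP(c_i=a\mid\mu,\theta_i)=p_a(\mu,\theta_i), \]
and write $p_\Pi=\sum_{a\supseteq\Pi}p_a$.

If $w\notin H$, then $\pi(w(1))=0\neq\pi(w(2))$, so
\[ \E\big|\E(\theta_1(w)\mid\mu)\big|^2=\E\,\vartheta(w(1)-w(2))=0. \]
Thus the conditional law of $\theta_i$ given $\mu$ is almost surely invariant under multiplication by the subgroup $G=\widehat{W/H}$ of $\widehat W$.

To each pair $(\mu,\theta)$ we attach a model. Its group is $W/H$, with the injective homomorphism induced by $\lambda'$ and the corresponding map $\iota'\colon\R^d\to G$. We take a Haar-distributed $\vartheta'\in G$, sample an element of $\A$ with the law $p(\mu,\theta\vartheta')$, and let $A'_y$ be the event that this element contains $y$. We will show that the model attached to $(\mu,\theta_2)$ is suitable with positive probability.

\emph{Step 5: the exponent doubles.}
Fix an $l$-cell $\Pi\subseteq Y$ with $l\in\LL'$. Let $D'$ be the set $D(A'_\Pi)$ in the model attached to $(\mu,\theta_2)$. Let $B=\{\Pi\subseteq c_1\cap c_2\}$, regarded in the model from \eqref{eq:pair}, and let $\iota$ be the map belonging to that model. We claim that
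\begin{equation}\label{eq:adding}
\PP(t\in D',\ t'\in D')>0\quad\Longrightarrow\quad t+t'\in D(B).
\end{equation}

Put $\widetilde\theta_1=\theta_1\iota'(-t)$ and $\widetilde\theta_2=\theta_2\iota'(t')$. By $G$-invariance, the hypothesis of \eqref{eq:adding} implies that, for $\mu$ in a set of positive probability,
\[ \E\big(p_\Pi(\mu,\theta_i)\,p_\Pi(\mu,\widetilde\theta_i)\bigm|\mu\big)>0\qquad\text{for both }i=1,2. \]
By conditional independence, with positive probability
\begin{equation}\label{eq:four}
p_\Pi(\mu,\theta_1)\,p_\Pi(\mu,\theta_2)\,p_\Pi(\mu,\widetilde\theta_1)\,p_\Pi(\mu,\widetilde\theta_2)>0.
\end{equation}
Identify $\widehat{\Lambda_1}$ with a closed subgroup of $\T^{\mathcal{U}}$, by evaluation at the generators, and put $\Theta(\theta,\theta')=(\theta(\alpha_u)\theta'(\beta_u))_{u\in\mathcal{U}}$. Then \eqref{eq:split} and \eqref{eq:opposite} give
\[ \Theta(\theta_1,\theta_2)=\vartheta|_{\Lambda_1},\qquad\Theta(\widetilde\theta_1,\widetilde\theta_2)=\vartheta|_{\Lambda_1}\,\iota(t+t'). \]
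We have $\PP(B\mid\mu,\theta_1,\theta_2)=p_\Pi(\mu,\theta_1)p_\Pi(\mu,\theta_2)$. Almost surely, positivity of this product therefore implies $p_B(\Theta(\theta_1,\theta_2))>0$. The same implication holds for $(\mu,\widetilde\theta_1,\widetilde\theta_2)$, which has the same law as $(\mu,\theta_1,\theta_2)$. Now \eqref{eq:four} gives $\varphi_B(\iota(t+t'))>0$, and \eqref{eq:adding} follows.

Take vectors $t_1,\ldots,t_q$ whose sum has length $1/\vol\Pi$. Almost surely they do not all lie in $D'$. Otherwise \eqref{eq:adding} would put the $q/2$ vectors $t_{2j-1}+t_{2j}$ in $D(B)$, contrary to \eqref{eq:pair} and Lemma \ref{lm:sums}. Apply this to a countable dense subset of the space of such tuples. As $D'$ is open, almost surely no sum of $q$ elements of $D'$ has length $1/\vol\Pi$. The converse part of Lemma \ref{lm:sums} yields
\begin{equation}\label{eq:newzero}
S_{2q}(A'_\Pi;1/\vol\Pi)=0\qquad\text{almost surely}.
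\end{equation}

\emph{Step 6: the density increases.}
For $y\in E$ let
\[ X_y=\int_Gp_{\{y\}}(\mu,\theta_2g)\,\textup{d}g \]
be the probability of $A'_y$ in the new model. Recall that $\PP(y\in c_2)\geq\delta$. There is an event $R$, determined by $\theta_2|_H$, such that $\PP(R)\leq\gamma$ and $\PP(\{y\in c_2\}\cap R)\geq\delta/2$. For $\gamma=1$ this is trivial, and otherwise it follows from \eqref{eq:single}, Lemma \ref{lm:thin}, and \eqref{eq:frozen}. Multiplication by $G$ does not change $\theta_2|_H$, so
\[ \frac\delta2\leq\PP(\{y\in c_2\}\cap R)=\E\,X_y\one_R\leq\frac\delta4+\PP\Big(X_y\geq\frac\delta{4\gamma}\Big). \]
Sum this over $y\in E$. We find an outcome for which \eqref{eq:newzero} holds for all relevant cells, and $X_y\geq\delta/(4\gamma)$ for at least $(\delta\eta/8)\card Y$ points $y$. The proportion $\delta\eta/8$ does not depend on $N$, so the proof is complete.
\end{proof}

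\begin{proof}[Completion of the proof of Theorem \ref{thm:lower}]
Put $k=n-d-6$ and $\LL=\{m-3:m\in\mathcal{M}\}\subseteq\{0,\ldots,k-1\}$. If part (a) fails for a set $A$, take a weak limit of the sets $(A-x)\cap\Q^n$, where $x$ is uniform in large cubes on which the density of $A$ tends to $\bar\delta_n(A)$. If part (b) fails, take a weak limit of random translates of the coloring along a F\o lner sequence in $\Q^n$, and select the color that is most probable at the origin. Avoiding a given finite set is a closed condition. In both cases we thus obtain a random set as in Section \ref{sec:thin}, with some $\delta>2^{-\Sigma}\geq2^{-n^3}$.

Start from Lemma \ref{lm:start} with $\delta_0=\delta^4/32$ and apply Lemma \ref{lm:step} for $l=0,\ldots,k-1$. At stage $l$ the exponent is $2^{l+2}$, the density changes as $\delta_{l+1}=\delta_l/(4\gamma_l)$, and $0$-cells are constrained precisely when $l\in\LL$. Since $\delta_l\geq4^{-n}\delta_0$, there is an absolute constant $C_0$ such that
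\[ \gamma_{m-3}\leq(C_0n^32^{-m})^{d/2}\qquad\text{for }m\in\mathcal{M}. \]
The inequality $\delta_k\leq1$ now gives
\[ 4\log_2\frac1\delta\geq\frac d2\sum_{m\in\mathcal{M}}\big(m-\log_2(C_0n^3)\big)-2k-5. \]
If the absolute constant $C$ in the definition of $\Sigma$ is large enough, this implies $\delta\leq2^{-\Sigma}$, a contradiction.
\end{proof}

\section{Remarks on the remaining gap}\label{sec:remarks}
In both proofs the exponent contributed by a dimension $m$ is a product of two factors. The first is the number of binary digits to which a polynomial or a character has to be known. It is of order $m$ on both sides. The second is the number of polynomials or characters. Lemma \ref{lm:thin} detects $d$ of them, which accounts for the freedom of rotating one edge. Lemma \ref{lm:forms} spends $O(n)$ of them on every tilted edge.

By Corollary \ref{cor:sharp}, any improvement of the order $n^3$ in the lower bound must use boxes with an unbounded number of tilted edges. In the other direction, suppose that for every $m\leq n$ one could find $O(n)$ real symmetric $m$-linear forms such that, on each orthonormal $m$-frame in $\R^n$, one of them has absolute value between $2^{-O(n)}$ and $2^{O(n)}$. The argument of Section \ref{sec:upper} would then give $\chi(n)\leq2^{O(n^3)}$. We do not know whether such forms exist.

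\begin{problem}
Determine the order of magnitude of $\log\chi(n)$.
\end{problem}

\section{Tabular summary}
Table \ref{tab:summary} lists the resulting bounds for the logarithm of the least number of colors, up to constant factors, as $n\to\infty$. The lower bound in the last row is not new: it follows from the theorem of Frankl and R\"odl \cite{FR} that exponentially many colors are needed to avoid the unit $m$-cube.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|}
\hline
dimensions of unit boxes & tilted edges & lower bound & upper bound\\ \hline\hline
all & any number & $n^3$ & $n^4$\\ \hline
all & at most a fixed $s\geq3$ & $n^3$ & $n^3$\\ \hline
one $m\in[C\log n,n/2]$ & any number & $mn$ & $m^2n$\\ \hline
one $m\in[C\log n,n/2]$ & at most a fixed $s\geq3$ & $mn$ & $mn$\\ \hline
one fixed $m$ & any number & $n$ & $n$\\ \hline
\end{tabular}
\medskip
\caption{Logarithm of the least number of colors.}
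\label{tab:summary}
\end{table}

\end{document}
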